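\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\large\bf UPPER LIMITS ON TRANSVERSE $W$ SELF COUPLINGS\\[2mm]
FROM THE GAUGE COUPLING}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{1cm}
{\bf Abstract}
\end{center}

Dispersion relations limit the self couplings of transverse $W$ bosons in terms
of the gauge coupling $g$ and the mass $M$ of the lightest new state. We first
derive sum rules that compare absorption by new states with the Yang--Mills
pole. We then assume that the force between opposite charges does not turn
repulsive at very high energy. Without doubly charged states this gives
$\lambda^2+\tilde\lambda^2\le\frac{256}{5}L\,M_W^4/M^4$, where
$L=\ln(M/2M_W)-5/12$, and it bounds all six $W^4$ couplings by explicit
multiples of $g^2L/M^4$. Doubly charged states add a term fixed by the $W^+W^+$
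cross section. An explicit amplitude comes within $20\%$ of the three main
limits.

\vspace{1cm}

Diboson production measures the trilinear and quartic couplings of the weak
bosons, and the reach of successive colliders was surveyed in \cite{source}.
To interpret such measurements one needs to know how large the couplings can be
when all new states are heavier than $M$. For transverse bosons the usual answer
is that they may grow until the theory becomes strongly coupled. We shall show,
under conditions stated in section 2, that their size is set instead by the weak
gauge coupling.

\section{Restrictions from earlier work}

We write $m=M_W$ and $W^I\!\cdot W^J=W^I_{\mu\nu}W^{J\mu\nu}$. Up to dimension
eight, the operators built from the $SU(2)$ field strength alone are
\begin{align}
\delta{\cal L}={}&\epsilon^{IJK}\big(C\,W^{I\nu}_\mu+\tilde C\,\tilde W^{I\nu}_\mu\big)
W^{J\rho}_\nu W^{K\mu}_\rho
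+c_1(W^I\!\cdot W^I)^2+c_2(W^I\!\cdot\tilde W^I)^2\nonumber\\
&+c_3(W^I\!\cdot W^J)(W^I\!\cdot W^J)
+c_4(W^I\!\cdot\tilde W^J)(W^I\!\cdot\tilde W^J)\nonumber\\
&+c_5(W^I\!\cdot W^I)(W^J\!\cdot\tilde W^J)
+c_6(W^I\!\cdot W^J)(W^I\!\cdot\tilde W^J). \label{lag}
\end{align}
All other operators may be present too. The parameter
$\lambda=\lambda_\gamma=\lambda_Z$ of \cite{source,HPZH} satisfies
$|\lambda|=6m^2|C|/g$, and its CP odd partner $\tilde\lambda$ is related to
$\tilde C$ in the same way.

The Tevatron limit quoted in \cite{source} was $|\lambda|\le0.44$. Recent LHC
limits can be found in \cite{LHC}. On the theoretical side, upper limits come
from partial wave unitarity of the truncated tree amplitude \cite{CEG,BPS,ELR}.
The coupled channel result $|C|s\le2\pi/3g$ of \cite{BPS} reads
\begin{equation}
|\lambda|\le\frac{4\pi}{g^2}\,\frac{m^2}{s}. \label{pw}
\end{equation}
Such limits locate the breakdown of perturbation theory. Forward dispersion
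relations \cite{RR,YZZ,CCZ} confine the $c_i$ and $C^2$ to a cone, which leaves
their overall size free. Both kinds of constraint allow the scenario of
\cite{remedios}, where $C\sim g_*/M^2$ and $c_i\sim g_*^2/M^4$ with $g_*\gg g$.

More is known in gravity. Causality ties corrections to the three graviton vertex
to the mass of higher spin states \cite{CEMZ}. This was made quantitative by
averaging sum rules over the momentum transfer \cite{CMRS,CLPS}, and we borrow
that method. It has been applied numerically to planar, maximally supersymmetric
gluons in ten dimensions \cite{AKR}. For non planar supergluons, the
representation channels enter with opposite signs, which prevents a bound in
units of the gauge coupling alone \cite{BKR}. In our case the channel of the
wrong sign is $W^+W^+$, as it is for Goldstone bosons \cite{FRU,AR}, and we keep
it explicitly. The study of massive non abelian bosons with once subtracted
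dispersion relations was proposed as an open problem in \cite{BHMRRV}. Related
bounds for the $\rho$ meson appear in \cite{rho}. We know of no earlier upper
limit on the couplings (\ref{lag}) that vanishes with $g$.

\section{Sum rules for transverse $W$ scattering}

We work in the custodial limit $g'=0$. As is usual for positivity bounds, we
neglect loops of standard model (SM) particles and terms that vanish as a power
of the Higgs expectation value $v$. The new sector may contain resonances of any
spin and continua, all above $M$. We set $M=1$ in the derivations.

By crossing, the helicity amplitudes of $W^+W^-\to W^+W^-$ for $s\gg m^2$ take
the form
\begin{equation}
{\cal A}_{++\to++}=s^2F(s,t),\qquad
{\cal A}_{+-\to-+}=t^2F(t,s),\qquad
{\cal A}_{+-\to+-}=u^2G(s,t),
\end{equation}
with $G(s,t)=G(t,s)$. The $u$ channel is $W^+W^+$. We separate the light poles:
\begin{equation}
F=-\frac{2g^2}{st}-\kappa\,\frac ts+F_0,\qquad G=-\frac{2g^2}{st}+G_0,\qquad
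\kappa=\frac{g^2(\lambda^2+\tilde\lambda^2)}{2m^4}, \label{poles}
\end{equation}
where $F_0$ and $G_0$ are regular at the origin. (Our $\kappa$ is unrelated to
the magnetic couplings $\kappa_V$.)

The value of $\kappa$ follows from the vertex of \cite{HPZH}. When a fast $W$
absorbs a transverse momentum ${\bf q}$, and its transverse polarization goes
from ${\bf e}$ to ${\bf e}'$, the charge $g$ is multiplied by
\begin{equation}
\Big(1-\frac{\lambda q^2}{2m^2}\Big){\bf e}\cdot{\bf e}'^*
+\frac{\lambda}{m^2}({\bf q}\cdot{\bf e})({\bf q}\cdot{\bf e}'^*).\label{vertex}
\end{equation}
This factor is 1 if the helicity is conserved. If it is flipped, the modulus is
$|\lambda|q^2/2m^2$, with $\lambda\to\lambda\pm i\tilde\lambda$ when CP is
violated. Multiplying the non flip amplitude $2g^2s/q^2$ by two such factors
gives $\kappa sq^2$ for ${\cal A}_{+-\to-+}$, in agreement with (\ref{poles}).
The sign of the $\kappa$ term is that of a spin one exchange with positive
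residue.

The quartic couplings enter through
\begin{equation}
a_0\equiv F_0(0,0)=8(c_1+c_2)+4(c_3+c_4)-\frac\kappa2,\qquad
a_2\equiv G_0(0,0)=8(c_3+c_4), \label{match}
\end{equation}
and through the part $h_1(s^2+t^2)+h_2u^2$ of ${\cal A}_{++\to--}$. Here
$h_1=8z_1+4z_3$ and $h_2=8z_3$, up to phase conventions, with
\begin{equation}
z_1=c_1-c_2+ic_5+\tfrac94(C+i\tilde C)^2,\qquad
z_3=c_3-c_4+ic_6-\tfrac94(C+i\tilde C)^2. \label{match2}
\end{equation}
At given $C$ and $\tilde C$, the quantities $a_0,a_2,h_1,h_2$ determine the six
$c_i$.

We shall average over $Q=-t$ with the probability density
\begin{equation}
\nu(Q)=\frac{256}{3\pi}\int_Q^1dx\,(x-Q)\,x^{-1/2}(1-x)^{3/2},
\qquad E[f]=\int_0^1dQ\,\nu(Q)f(Q).
\end{equation}
Integrating over $Q$ first gives its moments in terms of Pochhammer symbols,
\begin{equation}
E[Q^k]=\frac{k!\,(5/2)_k}{(3)_k(5)_k},\qquad E[Q]=\frac16,\qquad
E[Q^2]=\frac7{144}. \label{mom}
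\end{equation}

Our two assumptions are the following.

{\bf (i)} The amplitudes are analytic, crossing symmetric and have positive
absorptive parts. They grow more slowly than $s^2$ at fixed $-1\le t\le0$ and at
$u=0$. The dispersion relations may be differentiated at $t=0$.

{\bf (ii)} The limits $R_F(Q)=\lim sF(s,-Q)$ and $R_G(Q)=\lim sG(s,-Q)$ exist for
$s\to i\infty$, and $E[R_F]\ge0$, $E[R_G]\ge0$.

The first assumption is standard, whereas the second is an additional physical
input. It holds with $R=0$ if all exchanged Regge trajectories lie below spin one
for $t\le0$, as expected for a composite vector at large $N$ or for an open
string state. It also holds in the SM, where $R=2g^2/(Q+m^2)$. More generally,
the Fourier transform of $R$ is the asymptotic eikonal phase. Eq.~(\ref{mom})
gives $E[J_0(b\sqrt Q)]=[32J_2(b/2)/b^2]^2\ge0$, so (ii) holds whenever this
phase is attractive or zero at every impact parameter $b$.

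Let $\rho^h_J(\mu)\ge0$ be the coefficient of $d^J_{hh}(\theta)$ in the elastic
$W^+W^-$ absorptive part at $s=\mu$. The label is $h=0$ for equal helicities and
$h=2$ for opposite ones. We define
\begin{equation}
\av{f}_h=\sum_{J\ge h}\int_1^\infty\frac{d\mu}{\pi\mu^2}\,\rho^h_J(\mu)f(\mu,J),
\end{equation}
and we denote by $\av{f}'_h$ the same quantity for $W^+W^+$. By the optical
theorem, with $M$ restored,
\begin{equation}
X_h\equiv\frac{\av{1}'_h}{M^2}
=\frac1{\pi M^2}\int_{M^2}^\infty\frac{ds}{s}\,
\sigma_h(W^+W^+\to\hbox{new states}).
\end{equation}
The $X_h$ vanish if no doubly charged state couples to two transverse $W$. This
is the case at leading order in large $N$ models whose constituents are weak
doublets and singlets. We take the $X_h$ to be finite, since there is otherwise
nothing to prove.

With $y=\sin^2(\theta/2)$ one has $d^J_{hh}=(1-y)^hp(y)$, where
\begin{equation}
p(y)=p_n^\sigma(y)\equiv{}_2F_1(-n,n+\sigma;1;y)=1-Ny+\dots,
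\end{equation}
$n=J-h$, $\sigma=2h+1$ and $N=n(n+\sigma)$. By (i), $F$ and $G$ vanish at large
$s$ and need no subtraction:
\begin{equation}
F_0=\av{\frac{p(-t/\mu)}{\mu-s}}_0+\av{\frac{p(-t/\mu)}{\mu-u}}'_2,\qquad
G_0=\av{\frac{p(-t/\mu)}{\mu-s}}_2+\av{\frac{p(-t/\mu)}{\mu-u}}'_0.\label{disp}
\end{equation}
The $1/s$ terms of (\ref{poles}) and (\ref{disp}) give the two basic sum rules
\begin{align}
\av{p(Q/\mu)}_2-\av{p(Q/\mu)}'_0&=\frac{2g^2}{Q+m^2}-R_G(Q),\label{srG}\\
\av{p(Q/\mu)}_0-\av{p(Q/\mu)}'_2&=\frac{2g^2}{Q+m^2}+\kappa Q-R_F(Q).\label{srF}
\end{align}
No contact term appears in them, whatever its dimension.

We have kept $m$ in the only term that is singular at $Q=0$, and this needs a
justification. For massive bosons, define $F$ and $G$ by dividing the two elastic
helicity amplitudes by $s^2$ and by $s^2\cos^4(\theta/2)$. At fixed $t$ their
kinematic singularities lie at $s=0$ and $s=4m^2$ \cite{CMN}. Together with the
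$W$ and Higgs poles, these are confined to a disc of radius $O(v^2)$, while the
heavy cuts keep the form (\ref{disp}) up to powers of $v$. The disc contributes
to the sum rule the $1/s$ coefficient of the Laurent expansion around it. In the
SM this coefficient comes from $t$ channel $W$ exchange alone, and it equals
$2g^2/(Q+m^2)$ for every $Q\ge0$. Beyond the SM we define $g$ by the residue of
this pole, which by (\ref{vertex}) does not involve $\lambda$. Every other mass
correction is then free of the pole and vanishes as a power of $v$.

At $Q=0$ one has $p=1$, so the existence of $R$ implies that $\av{1}_h$ is
finite. Moreover $|p(y)|\le(1-y)^{-2}$ because $|d^J_{hh}|\le1$, and $\nu$
vanishes like $(1-Q)^{7/2}$ at $Q=1$. This allows us to take the large $s$ limit
inside the brackets, and later to exchange $E$ with them.

Crossing supplies three more relations, of the type used in \cite{YZZ,TWZ,CVD}.
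First, $\partial_sG_0=\partial_tG_0$ at the origin, so (\ref{disp}) gives
\begin{equation}
\av{\frac{N-1}{\mu^2}}_2=-\av{\frac N{\mu^2}}'_0\le0. \label{null}
\end{equation}
Next, the dispersion relation for $F$ at $u=0$ is
\begin{equation}
\kappa+F_0(s,-s)=\av{\frac{(-1)^J}{\mu-s}}_0+\av{\frac{\epsilon(\mu)}{\mu+s}}_2,
\qquad|\epsilon|\le1. \label{back}
\end{equation}
Its last term comes from the forward transition $W^+_+W^-_-\to W^-_+W^+_-$. By
the Cauchy--Schwarz inequality, the absorptive part of this transition cannot
exceed the elastic one. On the other hand (\ref{disp}) gives
\[
F_0(s,-s)=\av{\frac1\mu}_0+\av{\frac1\mu}'_2
+s\left[\av{\frac{1-N}{\mu^2}}_0-\av{\frac N{\mu^2}}'_2\right]+O(s^2).
\]
We compare the orders $s^0$ and $s^1$ with (\ref{back}) and drop the primed
terms, which have the favourable sign:
\begin{align}
\kappa+\av{\frac{1-(-1)^J}{\mu}}_0&\le\av{\frac1\mu}_2,\label{b0}\\
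\av{\frac{N-1+(-1)^J}{\mu^2}}_0&\le\av{\frac1{\mu^2}}_2\le\av{\frac1\mu}_2.
\label{b1}
\end{align}

\section{Trilinear couplings}

The polynomials in (\ref{srG}) oscillate, so different states can cancel at a
given $Q$. The weight $\nu$ is chosen to prevent this. We claim that
$\tau\equiv E[p(Q/\mu)]$ obeys
\begin{equation}
0\le\tau\le1,\qquad \tau\ge1-\frac N{6\mu} \label{tau}
\end{equation}
for both values of $h$, every spin and every $\mu\ge1$.

From (\ref{mom}), $\tau={}_3F_2(-n,n+\sigma,\frac52;3,5;1/\mu)$. As in the work
of Askey and Gasper on Jacobi sums \cite{AG}, we use Clausen's identity
\[
{}_3F_2(2a,2b,a+b;\,a+b+\tfrac12,2a+2b;\,x)
=\big[{}_2F_1(a,b;a+b+\tfrac12;x)\big]^2.
\]
For $\sigma=5$ we take $a=-n/2$, $b=(n+5)/2$ and $x=1/\mu=\sin^2\vartheta$. The
${}_2F_1$ is then a normalized Gegenbauer polynomial, and
\begin{equation}
\tau=\left[\frac{C_n^{5/2}(\cos\vartheta)}{C_n^{5/2}(1)}\right]^2.\label{square}
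\end{equation}
For $\sigma=1$ we apply four times the relation
$(2n+\sigma)p_n^\sigma=(n+\sigma)p_n^{\sigma+1}+n\,p_{n-1}^{\sigma+1}$, which is
checked by comparing powers of $y$. It shows that $\tau$ is a convex combination
of the squares (\ref{square}). Hence $\tau\ge0$ in both cases.

The polynomial $C_n^{5/2}(\cos\vartheta)$ is a sum of the $\cos(n-2k)\vartheta$
with positive coefficients. Therefore $\tau=\sum_kb_k\cos2k\vartheta$, with
$b_k\ge0$ and $\sum_kb_k=1$. This gives $\tau\le1$, and also
\[
1-\tau=2\sum_kb_k\sin^2k\vartheta\le\Big(2\sum_kk^2b_k\Big)\sin^2\vartheta.
\]
The limit $\vartheta\to0$ identifies the last bracket as $NE[Q]=N/6$. This
completes the proof of (\ref{tau}).

We now average the pole. One has
$\int_0^xdQ\,(x-Q)/(Q+m^2)=x[\ln(x/m^2)-1]$ up to terms that vanish with $m$.
The mean of $\ln x$ with weight $x^{1/2}(1-x)^{3/2}$ is $\frac16-2\ln2$, and
$\nu(0)=16/3$. Restoring $M$ and dropping terms of relative order $m^2/M^2$, we
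find that $2g^2E[1/(Q+m^2)]$ equals
\begin{equation}
B\equiv\frac{64}{3}\,\frac{g^2L}{M^4},\qquad L=\ln\frac M{2m}-\frac5{12}.
\end{equation}
Using (ii) and $\tau\le1$, the averages of (\ref{srG}) and (\ref{srF}) become
\begin{equation}
\av{\tau}_2\le B+X_0,\qquad \av{\tau}_0\le B+\frac\kappa6+X_2. \label{budget}
\end{equation}

The function $\tau$ has zeros and is small at large spin. The states that it
misses are controlled by (\ref{null}), because for $h=2$
\begin{equation}
\frac1\mu\le\frac65\,\tau+\frac{N-1}{5\mu^2}. \label{point}
\end{equation}
Indeed, for $J=2$ we have $\tau=1$ and $N=0$, so the right hand side is at least
1. For $J\ge3$ we have $N\ge6$, hence $N/6\le(N-1)/5$, and (\ref{tau}) gives
$1/\mu\le\tau+N/6\mu^2$. Summing (\ref{point}) over the spectrum and using
(\ref{null}), (\ref{b0}) and (\ref{budget}), we obtain
\begin{equation}
\kappa\le\av{\frac1\mu}_2\le\frac65\,(B+X_0). \label{master}
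\end{equation}
In terms of the usual parameters this is our main result:
\begin{equation}
\boxed{\;\lambda^2+\tilde\lambda^2\le
\frac{256}{5}\,L\,\frac{m^4}{M^4}+\frac{12}{5}\,\frac{m^4}{g^2}\,X_0\;}
\label{main}
\end{equation}

For $X_0=0$, $g=0.65$ and $m=80.4$ GeV, it compares as follows with (\ref{pw})
taken at $s=M^2$.
\begin{center}
\begin{tabular}{c|c|c|c}
$M$ (TeV)&$L$&limit (\ref{main}) on $|\lambda|$&limit (\ref{pw}) on $|\lambda|$\\
\hline
3&2.51&$8.1\times10^{-3}$&$2.1\times10^{-2}$\\
5&3.02&$3.2\times10^{-3}$&$7.7\times10^{-3}$\\
10&3.71&$8.9\times10^{-4}$&$1.9\times10^{-3}$
\end{tabular}
\end{center}
The gain exceeds a factor of two in this range. The dependence on $g$ is also
different: $|C|M^2\le1.2\,g\sqrt L$ replaces $|C|M^2\le2\pi/3g$.

In the proof of (\ref{master}), the condition $\mu\ge1$ was needed only in
$\av{\cdot}_2$ and $\av{\cdot}'_0$. The scale $M$ in (\ref{main}) may therefore
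be raised to the threshold of the states that have $J\ge2$ or charge two,
provided (i) and (ii) hold for $G$ at that scale. Lighter scalars and vectors of
isospin 0 or 1, such as a technirho, do not weaken the limit. Conversely, under
our assumptions, a measured $\lambda$ that exceeds the first term of (\ref{main})
would give a lower limit on the same sign cross section integral $X_0$.

\section{Quartic couplings}

By (\ref{disp}), $a_2=\av{1/\mu}_2+\av{1/\mu}'_0$. Eq.~(\ref{master}) then gives
\begin{equation}
\boxed{\;\kappa\le a_2\le\frac65B+\frac{11}5X_0\;} \label{a2}
\end{equation}
The lower limit is a known forward positivity bound \cite{YZZ}. The upper limit
is new.

For $a_0$ we use (\ref{tau}) with $h=0$:
\[
\frac1\mu\le\tau+\frac N{6\mu^2}\le
\tau+\frac{N-1+(-1)^J}{6\mu^2}+\frac{1-(-1)^J}{6\mu}.
\]
The three terms are bounded by (\ref{budget}), (\ref{b1}) and (\ref{b0})
respectively. The dependence on $\kappa$ cancels, leaving
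$\av{1/\mu}_0\le B+X_2+\frac13\av{1/\mu}_2$. Adding $\av{1/\mu}'_2\le X_2$ and
using (\ref{master}), we find
\begin{equation}
\boxed{\;0\le a_0\le\frac75B+\frac25X_0+2X_2\;} \label{a0}
\end{equation}

It remains to bound $h_1$ and $h_2$. The $s^2$ coefficient of
${\cal A}_{++\to--}$ is $2h_1$ at $u=0$ and $h_1+h_2$ at $t=0$. By (i), each is a
dispersion integral over two cuts. On every cut the absorptive part is bounded in
modulus by the forward elastic one for equal helicities. At $u=0$ both cuts
belong to $W^+W^-$, while at $t=0$ one of them belongs to $W^+W^+$. Therefore
\begin{equation}
|h_1|\le a_0,\qquad |h_1+h_2|\le a_0+X_0.
\end{equation}
Together with (\ref{match}), (\ref{match2}) and (\ref{main}), this bounds all
eight coefficients of (\ref{lag}) simultaneously.

When $X_h=0$ the limits extend to all orders in the derivative expansion. In the
physical region below threshold, $y=-t/\mu\le-t/s$, so that
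$u^2\le s^2(1-y)^2$. Since $(1-y)^h|p(y)|\le1$, eq.~(\ref{disp}) gives
\begin{equation}
|s^2F_0|\le\frac75\,\frac{Bs^2}{1-s/M^2},\qquad
|u^2G_0|\le\frac65\,\frac{Bs^2}{1-s/M^2}.
\end{equation}

For comparison, the tree level $S$ wave of $W^+W^+$ scattering gives the estimate
$a_2\lesssim16\pi/M^4$. Combined with $\kappa\le a_2$ it gives
$|\lambda|\lesssim15\,m^2/M^2$, whereas (\ref{main}) gives $12.4\,m^2/M^2$ at
$M=5$ TeV. For $X_0=0$, our limit on $a_2$ is the $S$ wave estimate multiplied by
$\frac{32}5(g^2/4\pi)L$, which is $0.65$ at this mass. At the physical value of
$g$ the numerical gain on $a_2$ is thus modest, and we claim none on $a_0$. What
is new for the quartic couplings is that the limits scale like $g^2$ and do not
use a truncated amplitude at $s\sim M^2$.

\section{Specific amplitudes}

We now show that the constants cannot be much improved under (i) and (ii). The
examples are four point amplitudes rather than complete theories, and they are
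built from products of poles as in \cite{CVD}. Take
\begin{equation}
G_0=\frac{\beta}{(1-s)(1-t)},\qquad
F_0=\frac32G_0-\frac{\beta/2+\kappa t}{1-s},\qquad
\kappa=9(3\ln2-2)\beta. \label{ex}
\end{equation}
We set $h_1=h_2=0$ and add no heavy poles to the remaining helicity amplitudes.
Any $F$ and any symmetric $G$ define an $SU(2)$ invariant amplitude, since
$F(s,t)$, $F(s,u)$ and $G(t,u)$ fix its three isospin structures. The growth
conditions in (i) hold, because the $\kappa$ terms of $F$ combine into
$-\kappa t/[s(1-s)]$. There is no $u$ channel pole, so $X_h=0$.

We must check positivity at $s=1$. Let $z=y(1-y)/(1+y)$. By the Rodrigues
formula, the spin $J$ residue for equal helicities is proportional to
\[
\frac{3\beta}2\int_0^1\frac{z^J\,dy}{1+y}+\frac{\kappa-\beta}2\,\delta_{J0}
-\frac\kappa6\,\delta_{J1}.
\]
The integral equals $\ln2$ for $J=0$ and $3\ln2-2$ for $J=1$. The residue thus
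vanishes for $J=1$ and is positive otherwise.

For opposite helicities and $J=n+2$ the residue is a $2\times2$ matrix. Up to a
common positive factor, its diagonal entries are $2I_n$ and its off diagonal
entries have modulus $3I_n'$, where
\[
I_n=\int_0^1\frac{z^n(1-y)^4dy}{1+y},\qquad I_n'=\int_0^1\frac{z^ny^4dy}{1+y}.
\]
The substitution $y\to(1-y)/(1+y)$ preserves both $z$ and the measure.
Symmetrizing under it gives
\[
2I_n-3I_n'=\frac12\int_0^1\frac{z^nD(z)\,dy}{1+y},\qquad
D(z)=-1+16z-52z^2+16z^3-z^4.
\]
On the range $0\le z\le3-2\sqrt2$, the polynomial $D$ is concave, negative at the
left end and positive at the right end. It therefore changes sign once, at some
$z_*$, and $z^nD\ge z_*^nD$. Since $2I_0-3I_0'=29\ln2-241/12>0$, the matrix is
positive for every $n$.

Finally,
\[
R_G=\frac{2g^2}{Q+m^2}-\frac\beta{1+Q},\qquad R_F=R_G+\frac{\beta Q}{2(1+Q)}.
\]
We have $E[1/(1+Q)]\le E[1-Q+Q^2]=127/144$, so (ii) holds for
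$\beta=\frac{144}{127}B$. Then $a_0=a_2\simeq1.13B$ and $\kappa\simeq0.81B$. This
amplitude reaches $82\%$ of the limit on $|\lambda|$, $94\%$ of the limit on
$a_2$ and more than $80\%$ of the limit on $a_0$. A stronger assumption, such as
$R=0$ for all $Q$, may lead to smaller constants.

Neither the $X_h$ nor assumption (ii) can be removed from the quartic limits.
Consider first $F_0=G_0=\gamma/[(1-s)(1-t)(1-u)]$ with $\kappa=0$. Its residue is
$\frac\gamma3[(1+y)^{-1}+(2-y)^{-1}]$, whose partial waves are non negative
because $I_n\ge I_n'$. It leaves $R$ at its SM value and gives arbitrarily large
$a_0=a_2=\gamma$, but it contains doubly charged states. Consider next the
exchange of spinless singlets, $F_0=\gamma/(1-s)$ and $G_0=0$. It has $X_h=0$ and
arbitrarily large $a_0=\gamma$, but it violates (ii) once $\gamma>B$.

\section{Conclusions}

Under assumptions (i) and (ii), the Yang--Mills pole limits the total absorption
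of transverse $W$ pairs by new states. Eqs.~(\ref{main}), (\ref{a2}) and
(\ref{a0}) turn this into upper limits on the trilinear and quartic couplings.
Without doubly charged states, $|\lambda|\le7.2\sqrt L\,M_W^2/M^2$ and the $W^4$
couplings are at most of order $g^2L/M^4$. Transverse couplings parametrically
stronger than $g$, as proposed in \cite{remedios}, therefore require either
strong absorption in the $W^+W^+$ channel or a failure of (ii).

Our numbers refer to $g'=0$, and we have not computed the corrections from
hypercharge or from SM loops. The argument relies on the factors $s^2$ and $u^2$
carried by transverse amplitudes, so it gives no limit on $L_{9L}$, $L_{9R}$ or
the longitudinal quartic couplings.

\end{document}
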